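\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Ut}{\tilde\Upsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Second order estimates for geodesics of generalised Monge--Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Ghosh and Nie constructed $\epsilon$-geodesics for generalised Monge--Amp\`ere equations and left open whether their complex Hessians are bounded independently of $\epsilon$. Using another regularisation, Ghosh, Jin, Wang and Xu showed that the weak geodesic between smooth strictly admissible potentials is $C^{1,1}$. We bound the full real Hessian of the original $\epsilon$-geodesics. We also prove that the weak geodesic between $C^{1,1}$, possibly degenerate, potentials is uniformly $C^{1,1}$ in space and locally $C^{1,1}$ in space-time. The first estimate extends to Hermitian manifolds and to every convex symmetric elliptic constraint on the eigenvalues.
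\end{abstract}

\tableofcontents

\section{Introduction}

Any two K\"ahler potentials are joined by a $C^{1,\bar1}$ geodesic, by a theorem of Xiuxiong Chen \cite{Chen}. This geodesic is $C^{1,1}$ by Chu, Tosatti and Weinkove \cite{CTW}, and it need not be $C^2$ by Darvas and Lempert \cite{DL}. Weiyong He \cite{He} showed that the spatial complex Hessian stays bounded even when the endpoints are degenerate and only have bounded Laplacian. For the hypercritical Leung--Yau--Zaslow (LYZ) equation, the $C^{1,\bar1}$ and $C^{1,1}$ estimates are due to Collins and Yau \cite{CY} and to Chu, Collins and Lee \cite{CCL}.

Chen, Ghosh and Nie \cite{CGN} placed these geodesics in a common framework. Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $\chi$ be a smooth closed real $(1,1)$-form. Let $f_2$ be a monic right-Noetherian polynomial of degree $n$ with no $x^{n-1}$ term, and let $\tilde f$ be a strictly right-Noetherian primitive of $(n+1)f_2$. Their polarizations determine convex sets $\Upsilon=\Upsilon_{g_2}\subset\RR^n$ and $\Ut=\Upsilon_{\tilde g}\subset\RR^{n+1}$, recalled in Section 2. We call this \emph{the polynomial case}. Put
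\[
\HH=\{\varphi\in C^\infty(X,\RR):\lambda(\omega^{-1}\chi_\varphi)\in\Upsilon\},\qquad \chi_\varphi=\chi+\ii\partial\bar\partial\varphi .
\]
On $\XX=X\times\{1<|z_0|<e\}$ let $t=\log|z_0|$ and $\omega_\epsilon=\omega+\epsilon^2\ii dz_0\wedge d\bar z_0$. The operators $\partial,\bar\partial$ and the Levi-Civita connection $\nabla$ act along $X$, the operators $D,\bar D$ act on $\XX$, and a dot denotes $\partial_t$. The \emph{$\epsilon$-geodesic} joining $\varphi_0,\varphi_1\in\HH$ is the $S^1$-invariant solution of
\begin{equation}\label{eq}
\lambda\big(\omega_\epsilon^{-1}(\chi+\ii D\bar D\varphi_\epsilon)\big)\in\partial\Ut,\qquad \varphi_\epsilon|_{t=0}=\varphi_0,\quad\varphi_\epsilon|_{t=1}=\varphi_1 .
\end{equation}
By Theorem 1.1 of \cite{CGN}, $\varphi_\epsilon$ exists for small $\epsilon$, is uniformly bounded, and increases as $\epsilon\to0$. Its limit defines the weak geodesic. A uniform $C^{1,\bar1}$ estimate for $\varphi_\epsilon$ is stated there as an open problem.

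Ghosh, Jin, Wang and Xu \cite{GJWX} have since proved that the weak geodesic between two points of $\HH$ is $C^{1,1}$, for right-Noetherian polynomials of any degree $d\le n$. Jin \cite{Jin} treated the $k$-Hessian case. The estimates of \cite{GJWX} concern a different regularised equation, adapted to a partial Legendre transform. Our first theorem solves the problem for \eqref{eq} itself, with the real Hessian in place of the complex one. It also gives a second bound, which needs neither strict admissibility nor third derivatives of the endpoints.

\begin{thm}\label{Main1}
In the polynomial case, for any $\varphi_0,\varphi_1\in\HH$ there are $\epsilon_0,C^*>0$ such that
\begin{equation}\label{full}
\|\varphi_\epsilon\|_{C^2(\overline\XX)}\le C^*\qquad\text{for }0<\epsilon<\epsilon_0,
\end{equation}
where the norm is taken in a fixed metric. For these $\epsilon$ we also have
\begin{equation}\label{weighted}
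|\varphi_\epsilon|+|\dot\varphi_\epsilon|+|\nabla\varphi_\epsilon|+|\nabla^2\varphi_\epsilon|+t(1-t)|\nabla\dot\varphi_\epsilon|+t^2(1-t)^2|\ddot\varphi_\epsilon|\le C,
\end{equation}
where $C$ depends on $\varphi_0,\varphi_1$ only through an upper bound for their $C^2$ norms.
\end{thm}

By \cite{DL}, the second derivatives of $\varphi_\epsilon$ have no uniform modulus of continuity in general, so \eqref{full} is optimal. The bound \eqref{weighted} lets us pass to the space
\[
\HH^{1,1}=\{\varphi\in C^{1,1}(X):\lambda(\omega^{-1}\chi_\varphi)\in\overline\Upsilon\text{ almost everywhere}\}.
\]

\begin{thm}\label{Main2}
In the polynomial case, assume $\HH\ne\emptyset$. The map sending two endpoints to their weak geodesic extends uniquely, by continuity in the uniform norm, to endpoints in $\HH^{1,1}$. The resulting weak geodesic $\varphi$ satisfies \eqref{weighted} almost everywhere, with $C$ depending on the endpoints only through their $C^{1,1}$ norms. In particular $\varphi\in C^{1,1}_{\rm loc}(X\times(0,1))$, and the slices $\varphi(\cdot,t)$, $0\le t\le1$, form a bounded subset of $\HH^{1,1}$.
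\end{thm}

The estimate \eqref{full} requires neither polynomials nor the K\"ahler condition. Call $\Upsilon\subsetneq\RR^n$ \emph{admissible} if it is nonempty, open, convex and symmetric, and $\Upsilon+[0,\infty)^n\subset\Upsilon$. A \emph{lift} of $\Upsilon$ is an admissible set $\Ut\subset\RR^{n+1}$ which projects onto $\Upsilon$ when one coordinate is deleted, and which has a smooth boundary whose inner normals have positive entries. For a real $(1,1)$-form $\alpha$ on $X$, we abbreviate $\lambda(\omega^{-1}\alpha)\in\Upsilon$ to $\alpha\in\Upsilon$. A \emph{subgeodesic} is a function $v\in C^\infty(X\times[0,1])$ with
\[
\ddot v>0,\qquad \chi_v-\ddot v^{-1}\ii\partial\dot v\wedge\bar\partial\dot v\in\Upsilon .
\]

\begin{thm}\label{Main3}
Let $(X,\omega)$ be a compact Hermitian manifold, $\chi$ any smooth real $(1,1)$-form, $\Upsilon$ any admissible set, and $\varphi_0,\varphi_1\in\HH$.
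\begin{enumerate}
\item $\Upsilon$ has a lift. For every lift and all small $\epsilon$, \eqref{eq} has a unique smooth solution, and \eqref{full} holds.
\item As $\epsilon\to0$, $\varphi_\epsilon$ converges in $C^{1,\alpha}$, for all $\alpha<1$, to the weak geodesic
\[
\varphi=\sup\{v: v\text{ is a subgeodesic},\ v(\cdot,0)\le\varphi_0,\ v(\cdot,1)\le\varphi_1\},
\]
and $\varphi\in C^{1,1}(X\times[0,1])$.
\end{enumerate}
\end{thm}

We do not know whether Theorem \ref{Main2} holds in this generality. Its proof uses a quantitative form of Lin's convexity theorem \cite{Lin}, which we prove in Lemma \ref{curvature}.

Let us compare the method with earlier work. Real Hessian estimates for degenerate equations, such as those of \cite{CM}, concern a fixed metric, whereas $\omega_\epsilon$ collapses. We show that an arbitrary $C^2$ bound improves to a fixed one once $\epsilon$ is small. The test functions use the weight $\varphi_\epsilon-t\dot\varphi_\epsilon$, which is the value of the Legendre transform in $t$. This transform goes back to Kiselman \cite{Kis}, and it is applied to geodesics in \cite{DR,GJWX,Jin}. Third order terms are handled by differentiating along holomorphic maps that are unitary at one point. Such use of rotations comes from \cite{CNS,Kr}, and it appears for complex Hessian equations on flat domains in \cite{GMYZ}. Gradient estimates without blow-up were recently found for complex Hessian equations by Chu and Liu \cite{CL}, who use a logarithmic sup-convolution, and by Guo and Song \cite{GS}. We apply such a sup-convolution to the Legendre transform.

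Section 2 contains the algebra, and Section 3 studies the linearised equation. Section 4 sets up the continuity path. Sections 5 and 6 prove the gradient and Hessian estimates. Section 7 proves the three theorems, and Section 8 gives examples.

\paragraph{Declaration on the use of AI.} This paper was written by an AI system.

\section{Preliminaries}

Write $\one=(1,\dots,1)$. For an admissible set $U$, the function
\[
d_U(\lambda)=\sup\{s:\lambda-s\one\in U\}
\]
is finite, concave, symmetric, nondecreasing and $1$-Lipschitz, and $U=\{d_U>0\}$. For a lift, $d_{\Ut}$ is smooth and has positive partial derivatives, by the implicit function theorem. We will use three elementary facts.
\begin{itemize}
\item[(A1)] $\sum\lambda_i$ is bounded below on $\Upsilon$. This follows by averaging over permutations.
\item[(A2)] Deleting a coordinate from a point of $\partial\Ut$ gives a point of $\Upsilon$, because increasing that coordinate moves the point into $\Ut$.
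\item[(A3)] For compact $K\subset\Upsilon$ there is $R>0$ with $[R,\infty)\times K\subset\Ut$.
\end{itemize}

\begin{lem}\label{lift}
Every admissible set $\Upsilon$ has a lift.
\end{lem}
\begin{proof}
Let $b_k$ be a radial mollification of $\max\{0,1-kd_\Upsilon\}$ at scale $1/k$. The sum $b=\sum_{k\ge1}b_k$ is locally finite on $\Upsilon$. It is smooth, convex, symmetric, nonnegative and nonincreasing, and it tends to $+\infty$ at $\partial\Upsilon$ by Jensen's inequality. Let $\lambda^{(a)}$ denote $\lambda\in\RR^{n+1}$ with $\lambda_a$ deleted, and set
\[
\Ut=\Big\{\lambda:\ \lambda^{(a)}\in\Upsilon\text{ for all }a,\quad\sum_{a=0}^n\big(\lambda_a-b(\lambda^{(a)})\big)>0\Big\}.
\]
The last sum is concave, has partial derivatives at least $1$, and tends to $-\infty$ at the boundary of its domain. It remains to check the projection. If $\lambda^{(0)}\in\Upsilon$ and $\lambda_0$ is large, then $\lambda^{(a)}\in\Upsilon$ and $b(\lambda^{(a)})\le b(\lambda^{(0)})$ for all $a$. So $\lambda\in\Ut$.
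\end{proof}

\begin{defn}[\cite{Lin}]
A monic polynomial $f=\sum_{k=0}^Nc_k\binom Nkx^k$ is \emph{right-Noetherian} if each $f^{(k)}$, $k<N$, has a largest real root $r_k$, and $r_0\ge\dots\ge r_{N-1}$. It is \emph{strictly} so if also $r_0>r_1$. Its polarization is $g=\sum c_k\sigma_k(\lambda_1,\dots,\lambda_N)$, and
\[
\Upsilon_g=\{\lambda\in\RR^N:\partial_Ig(\lambda)>0\text{ for all }I\subset\{1,\dots,N\}\}.
\]
\end{defn}

\begin{thm}[\cite{Lin}; see Section 2 of \cite{CGN}]\label{LinThm}
If $f$ is right-Noetherian, then $\Upsilon_g$ is admissible. For $N\ge2$, let $\hat g=\partial_Ng$ be the polarization of $f'/N$. Then
\[
\Upsilon_g=(\Upsilon_{\hat g}\times\RR)\cap\{g>0\}.
\]
If $f$ is strictly right-Noetherian, then $\partial\Upsilon_g=\{g=0,\ \partial_Ig>0\text{ for all }I\ne\emptyset\}$.
\end{thm}

In particular $\Upsilon_{\tilde g}$ is a lift of $\Upsilon_{g_2}$, and \eqref{eq} is exactly the equation of \cite{CGN}.

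For the rest of this section, $f$ is strictly right-Noetherian, $N\ge2$ and $c_{N-1}=0$. Then $\Upsilon_{\hat g}$ and $\partial\Upsilon_g$ lie in the positive orthants. Subscripts on $g$ denote partial derivatives. Fix $\lambda\in\partial\Upsilon_g$ and $i\ne j$. Since $g$ is symmetric and multi-affine and $g_i,g_j,g_{ij}>0$, near $\lambda$ we can write
\begin{equation}\label{hyperbola}
g=g_{ij}\big[(\lambda_i-a)(\lambda_j-a)-(m-a)^2\big],\qquad a<\min\{\lambda_i,\lambda_j,m\},
\end{equation}
where $a,m$ are smooth functions of the other $N-2$ variables. By Theorem \ref{LinThm}, the graph of $a$ bounds $\Upsilon_{\hat g}$ from below, and the graph of $m$ bounds $\Upsilon_g\cap\{\lambda_i=\lambda_j\}$ from below. Hence $a$ and $m$ are convex, and $a\ge0$. From $g_i=g_{ij}(\lambda_j-a)$ we get
\begin{equation}\label{pair}
g_{ij}\ge g_i/\lambda_j,\qquad\text{and}\qquad g_i\le g_j\ \text{ if }\lambda_i\ge\lambda_j .
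\end{equation}

The next lemma bounds the curvature of $\partial\Upsilon_g$ from below.

\begin{lem}\label{curvature}
There is $C_N$, depending only on $N$, such that if $\lambda\in\partial\Upsilon_g$, $\lambda_N=\min_i\lambda_i$, and $b\in\RR^N$ satisfies $\sum g_ib_i=0$, then
\[
\sum_i(g_ib_i)^2\le C_N\,g_N\lambda_N\Big(-\sum_{i,j}g_{ij}b_ib_j\Big).
\]
\end{lem}
\begin{proof}
Iterated integration produces $f$ from any nonincreasing sequence $(r_k)$, and $f$ depends continuously on this sequence. We may therefore assume $r_0>\dots>r_{N-1}=0$. The general case follows in the limit, after moving $\lambda$ along $\one$ onto the perturbed boundary and adjusting $b_N$. We argue by induction on $N$.

Write $\partial\Upsilon_g$ as a graph $\lambda_N=y(\lambda_1,\dots,\lambda_{N-1})$, and let primes denote derivatives along the line with direction $(b_1,\dots,b_{N-1})$. Put $\theta_i=g_ib_i/g_N$. Then $\theta_N=y'$ and $y''=-\sum g_{ij}b_ib_j/g_N$, so the claim reads
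\begin{equation}\label{claim}
\sum_i\theta_i^2\le C_N\,yy''.
\end{equation}
Fix $i<N$ and use \eqref{hyperbola} with $j=N$. This gives $y=a+(m-a)^2/(\lambda_i-a)$. Let $k=(m-a)/(\lambda_i-a)$. Then $k^2=(y-a)/(\lambda_i-a)=g_i/g_N$, so $0<k\le1$ and $\theta_i=k^2b_i$. Differentiating twice gives
\[
y''=(1-k)^2a''+2km''+\frac{\big[\theta_N-\theta_i-(1-k^2)a'\big]^2}{2(y-a)} .
\]
All three terms are nonnegative.

If $N\ge3$, then $a$ and the other $N-2$ variables form a point of $\partial\Upsilon_{\hat g}$. Its smallest coordinate is $a$, because $a<y$. So \eqref{claim} for $N-1$ gives $(a')^2\le C_{N-1}aa''$. If $N=2$, then $a=0$ and this holds with $C_1=0$. Therefore
\[
(\theta_N-\theta_i)^2\le4(y-a)y''+8(1-k)^2(a')^2\le(4+8C_{N-1})\,yy''.
\]
Finally, $\sum\theta_i=0$ implies $\sum\theta_i^2\le\sum(\theta_i-\theta_N)^2$, which proves \eqref{claim}.
\end{proof}

\begin{cor}\label{matrix}
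Let $A(\tau)$ be a smooth curve of Hermitian matrices with eigenvalues in $\partial\Upsilon_g$ and $A(0)=\operatorname{diag}(\lambda)$. Let $\nu_i=\theta g_i$ and $\nu_{ij}=\theta g_{ij}$, where $\theta>0$ and $\sum\nu_i\le1$, and let $F=\operatorname{diag}(\nu)$. There are $c,C>0$, depending only on $f$, such that at $\tau=0$
\begin{equation}\label{concavity}
\tr(FA'')\ge c\sum_i\nu_i^2|A'_{ii}|^2+\sum_{i\ne j}\nu_{ij}|A'_{ij}|^2,
\end{equation}
and, for every complex matrix $P$,
\begin{equation}\label{GL}
\frac{d^2}{d\tau^2}\tr\big(Fe^{\tau P^*}A(\tau)e^{\tau P}\big)\ge-C|P|^2 .
\end{equation}
\end{cor}
\begin{proof}
Since $r_0\one\in\partial\Upsilon_g$, convexity gives $\sum\nu_i\lambda_i\le r_0$. Hence $0<\nu_i\lambda_i\le r_0$. Differentiating $g(\lambda(A(\tau)))=0$ gives $\sum\nu_iA'_{ii}=0$ and
\[
\tr(FA'')=-\sum_{i\ne j}\nu_{ij}A'_{ii}A'_{jj}+\sum_{i\ne j}\nu_{ij}|A'_{ij}|^2 .
\]
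So \eqref{concavity} follows from Lemma \ref{curvature}. The left side of \eqref{GL} equals
\[
\tr(FA'')+4\Re\sum_{i,j}\nu_jA'_{ji}P_{ij}+2\sum_{i,j}\nu_j\lambda_i|P_{ij}|^2+2\Re\sum_i\nu_i\lambda_i(P^2)_{ii}.
\]
Insert \eqref{concavity}. The terms involving $A'_{ii}$, together with the last sum, are at least $-C|P|^2$. For a pair $i\ne j$ with $\nu_i\le\nu_j$, we use $\nu_{ij}\ge\nu_j/\lambda_i$ from \eqref{pair}. The pair contributes at least
\begin{align*}
&\frac{2\nu_j}{\lambda_i}|A'_{ji}|^2+4\Re\big[A'_{ji}(\nu_jP_{ij}+\nu_i\overline{P_{ji}})\big]+2\nu_j\lambda_i|P_{ij}|^2\\
&\qquad\ge-\frac{2\lambda_i}{\nu_j}\big|\nu_jP_{ij}+\nu_i\overline{P_{ji}}\big|^2+2\nu_j\lambda_i|P_{ij}|^2\ge-6\nu_i\lambda_i|P|^2 .\qedhere
\end{align*}
\end{proof}

\section{The \texorpdfstring{$\epsilon$}{epsilon}-Geodesic Equation}

From now on we work in the setting of Theorem \ref{Main3}, with a fixed lift and $2e\epsilon\le1$. Let $u$ be a smooth $S^1$-invariant solution of \eqref{eq}. Put $\beta=\ii Dt\wedge\bar Dt$. Then $\omega_\epsilon=\omega+4\epsilon^2e^{2t}\beta$ and
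\[
H:=\chi+\ii D\bar Du=\chi_u+\ii\,(\partial\dot u\wedge\bar Dt+Dt\wedge\bar\partial\dot u)+\ddot u\,\beta .
\]
A form is called \emph{spatial} if it involves neither $dz_0$ nor $d\bar z_0$.

\subsection{The linearised operator}

At each point, let $\KK$ be the set of real $(1,1)$-forms whose eigenvalues with respect to $\omega_\epsilon$ lie in the closure of $\Ut$. Since $\Ut$ is admissible, $\KK$ is convex and stable under adding semipositive forms. By (A3), if $\alpha$ is spatial with eigenvalues in a compact set $K\subset\Upsilon$, and $\delta>0$, then
\begin{equation}\label{interior}
\alpha+\delta\beta\in\operatorname{int}\KK\qquad\text{for }\epsilon<\epsilon(K,\delta).
\end{equation}

Let $F$ be the derivative of $\alpha\mapsto d_{\Ut}(\lambda(\omega_\epsilon^{-1}\alpha))$ at $H$, rescaled so that $F(\omega+\beta)=1$. Convexity gives
\begin{equation}\label{support}
F(\alpha)\ge F(H)\qquad\text{for all }\alpha\in\KK .
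\end{equation}
In an $\omega_\epsilon$-unitary frame with $H=\operatorname{diag}(\lambda_0,\dots,\lambda_n)$, $\lambda_0\ge\dots\ge\lambda_n$, we have $F=\operatorname{diag}(\nu_0,\dots,\nu_n)$. Here $\nu$ is an inner normal to $\partial\Ut$, and $\sum\nu_a=F(\omega_\epsilon)\le1$. For a function $v$ and a $(1,0)$-form $q$, set
\[
Lv=F(\ii D\bar Dv),\qquad |q|_F^2=F(\ii q\wedge\bar q),\qquad T=F(\omega),
\]
and let $\langle\cdot,\cdot\rangle_F$ be the real inner product of $|\cdot|_F$. Then $Lt=0$, $|Dt|_F^2=1-T$, and $|q|_F^2\le T|q|^2$ for spatial $q$.

By \eqref{support} and the maximum principle we have the \emph{comparison principle}: if $\chi+\ii D\bar Dv\in\KK$ everywhere and $v\le u$ on $\partial\XX$, then $v\le u$. This does not use $S^1$-invariance, so solutions are unique, and hence invariant.

The equation is invariant under translations of $z_0$, so $Lu_{\bar z_0}=0$. Moreover, for $p=(x,z_0)$, the function $z_0'\mapsto F_p(H(x,z_0'))$ has a minimum at $z_0$ by \eqref{support}. Since $\dot u=2\bar z_0u_{\bar z_0}$, we obtain
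\begin{equation}\label{translation}
L\dot u=2\langle D\dot u,Dt\rangle_F,\qquad LQ\ge0,\quad\text{where }Q=u_{z_0\bar z_0}=\tfrac14e^{-2t}\ddot u .
\end{equation}

\subsection{Holomorphic variations}

In this subsection, $C$ depends only on $X,\omega,\Ut$ and $\|\chi\|_{C^2}$. We identify $TX$ with $T^{1,0}X$ and use the Riemannian metric $|\xi|^2=\omega_{i\bar j}\xi^i\overline{\xi^j}$. Put $\xi^*=\omega_{i\bar j}\overline{\xi^j}dz^i$, so that the $(1,0)$ part of $\langle\xi,\cdot\rangle$ is $\xi^*/2$.

Using a partition of unity, fix finitely many smooth real vector fields $Y_k$ on $X$ such that $Z=\sum\langle Z,Y_k\rangle Y_k$ for all $Z$. Then $|\nabla u|^2=\sum(Y_ku)^2$. Put
\[
\EE=\sum_k|D(Y_ku)|_F^2 .
\]
Fix an interior point $p=(x,z_0)$. If $Z$ is a vector field near $x$ with $Z(x)=0$, then expanding $Zu=\sum\langle Z,Y_k\rangle Y_ku$ gives
\begin{equation}\label{vanishing}
|L(Zu)|\le C\|Z\|_{C^2}\big(|\nabla u|+\sqrt\EE\big)\qquad\text{at }p .
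\end{equation}

Choose holomorphic coordinates $z$ centred at $x$ with $\omega_{i\bar j}(0)=\delta_{ij}$. Choose smooth complex matrices $G(z)$, with $G(0)=I$, such that $G(z):T_xX\to T_zX$ is unitary. These choices can be made with bounds independent of $x$. Given a unit vector $\xi\in T_xX$ and a complex $n\times n$ matrix $P$, let $\gamma$ be the Riemannian geodesic with $\gamma'(0)=\xi$, and define
\[
\Phi_\tau(z)=\gamma(\tau)+G(\gamma(\tau))e^{\tau P}z,\qquad V=\partial_\tau\Phi_\tau|_{\tau=0}=\xi+(dG_0(\xi)+P)z .
\]
Both $\Phi_\tau$ and $V$ are holomorphic in $z$. For a spatial $(1,0)$-form $q$, let $\xi\otimes q$ denote the matrix of $v\mapsto q(v)\xi$.

\begin{lem}\label{variation}
The following hold at $p$.
\begin{enumerate}
\item If $P$ is skew-Hermitian, then $|L(Vu)|\le C(1+|P|)$.
\item If $P$ is skew-Hermitian, or if we are in the polynomial case, then
\[
L\big(\nabla^2u(V,V)\big)\ge-C(1+|P|)^2\big(1+|\nabla u|+\sqrt\EE\big).
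\]
\item Let $W$ be smooth near $p$, with $W(p)=0$ and $DW(p)=q+\rho$, where $q$ is spatial. If $P=\xi\otimes q-(\xi\otimes q)^*$, then
\[
L(e^{-W}|V|^2)\le-LW+C_0T+3|\rho|_F^2+3|q|^2|\xi^*|_F^2,
\]
where $C_0$ depends only on $(X,\omega)$. If $P=\xi\otimes q$, the same holds without the last term.
\end{enumerate}
\end{lem}
\begin{proof}
Extend $\Phi_\tau$ by the identity in $z_0$. Since it is holomorphic,
\[
h(\tau):=F_p(\Phi_\tau^*H)=F_p(\Phi_\tau^*\chi)+L(u\circ\Phi_\tau)(p).
\]
If $P$ is skew-Hermitian, then $d\Phi_\tau$ preserves $\omega_\epsilon$ at $p$, so $(\Phi_\tau^*H)_p\in\partial\KK$. By \eqref{support}, $h'(0)=0$ and $h''(0)\ge0$. In the polynomial case, apply \eqref{GL} to the curve $A(\tau)\in\partial\KK$ obtained from $P=0$. Extending $P$ by zero in the $z_0$ direction, we get $h''(0)\ge-C|P|^2$ for every $P$.

At $\tau=0$, the $j$-th derivative of $F_p(\Phi_\tau^*\chi)$ is bounded by $C(1+|P|)^j$ for $j=1,2$, and
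\[
\partial_\tau(u\circ\Phi_\tau)=Vu,\qquad\partial_\tau^2(u\circ\Phi_\tau)=\nabla^2u(V,V)+Zu,\qquad Z=\nabla_\tau\partial_\tau\Phi_\tau .
\]
Here $\|Z\|_{C^2}\le C(1+|P|)^2$, and $Z(x)=0$ because $\gamma$ is a geodesic. With \eqref{vanishing}, this proves (1) and (2).

For (3), view $V$ as a holomorphic section of the pullback of $T^{1,0}X$, with the metric $e^{-W}\omega$. If $\nabla^c$ is the Chern connection of $\omega$, the Bochner formula gives
\[
L(e^{-W}|V|^2)\le|\nabla^cV-\xi\otimes DW|_F^2-LW+CT .
\]
At $p$ we have $\nabla^cV=P+E$, where $E$ is spatial and bounded in terms of $(X,\omega)$. For the first choice of $P$,
\[
\nabla^cV-\xi\otimes DW=E-\xi\otimes\rho-(\xi\otimes q)^*,
\]
and the last term has $F$-norm $|q||\xi^*|_F$. For the second choice, that term is absent.
\end{proof}

Take $P=0$ in (1), and apply \eqref{vanishing} to the difference of $Y_k$ and a multiple of $V$. This gives
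\begin{equation}\label{LY}
|L(Y_ku)|\le C\big(1+|\nabla u|+\sqrt\EE\big).
\end{equation}

\section{Path and Zeroth Order Estimate}

After absorbing a fixed element of $\HH$ into $\chi$, we assume $0\in\HH$. Let $r\one\in\partial\Ut$. By (A2), $r\omega\in\Upsilon$. For $s\in[0,1]$, consider \eqref{eq} with $(\chi,\varphi_0,\varphi_1)$ replaced by
\begin{equation}\label{path}
\big(s\chi+(1-s)r\omega,\ s\varphi_0,\ s\varphi_1\big).
\end{equation}
At $s=0$ the solution is $r\epsilon^2(e^{2t}-1-(e^2-1)t)$, for which $H=r\omega_\epsilon$.

Until the end of Section 6, $u$ is a smooth solution for some $s$, and we write $\chi,\varphi_0,\varphi_1$ for the data \eqref{path}. By convexity there are $\kappa,\kappa^*\in(0,1]$, independent of $s$, such that
\[
\chi-\kappa\omega\in\Upsilon,\qquad\chi_{\varphi_j}-2\kappa^*\omega\in\Upsilon\quad(j=0,1).
\]
The number $\kappa$ does not depend on the endpoints. We make the provisional assumption
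\begin{equation}\label{M}
\|u\|_{C^2(\overline\XX)}\le M,
\end{equation}
and adopt the following conventions.
\begin{itemize}
\item Constants $c,C$ depend only on the background data and a bound for $\|\varphi_j\|_{C^2}$. Constants $C^*$ may also depend on $\kappa^*$ and a bound for $\|\varphi_j\|_{C^3}$. \emph{None of them depends on $M$, $s$ or $\epsilon$.}
\item The symbol $o(1)$ denotes a quantity that tends to $0$ with $\epsilon$, uniformly in the point, in $s$ and in $u$, when $M$, the data and any auxiliary constants are fixed.
\item Each statement is asserted for $\epsilon$ below a threshold, which may depend on $M$, the data and the auxiliary constants, but not on $s$.
\end{itemize}

\begin{lem}\label{small}
Assume \eqref{M}.
\begin{enumerate}
\item We have $\chi_u\in\Upsilon$, $\ddot u\ge-o(1)$, and $|\partial\dot u|^2\le C(1+|\chi_u|)(1+|\ddot u|)$.
\item We have $|D\dot u|_F=o(1)$ and $L\dot u=o(1)$.
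\item If $\alpha$ is spatial, bounded independently of $\epsilon$, and $\alpha+o(1)\omega\in\overline\Upsilon$, then $F(\alpha)\ge F(H)-o(1)$.
\item Fix $\eta>0$. For $a\ge\max\{\ddot u,\eta\}$, the form $S_a=\chi_u-a^{-1}\ii\partial\dot u\wedge\bar\partial\dot u$ satisfies $S_a+o(1)\omega\in\Upsilon$, uniformly in $a$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By (A2), $\lambda'=(\lambda_1,\dots,\lambda_n)\in\Upsilon$. By Cauchy interlacing, the eigenvalues of $\chi_u$ dominate $\lambda'$. So $\chi_u\in\Upsilon$, and (A1) gives $|\lambda'|\le C(1+|\chi_u|)$. Thus $H+C(1+|\chi_u|)\omega_\epsilon\ge0$. The two inequalities follow from the diagonal entries and the $2\times2$ minors of this form.

(2) The form $D\dot u$ is the contraction of $H$ with $2\bar z_0\partial_{\bar z_0}$, whose $\omega_\epsilon$-length is at most $2e\epsilon$. Since $\lambda'$ is bounded in terms of $M$,
\[
|D\dot u|_F^2\le C\epsilon^2\sum_a\nu_a\lambda_a^2=C\epsilon^2\nu_0\lambda_0^2+o(1).
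\]
Taking the trace of $H$ gives $\epsilon^2|\lambda_0|\le C_M$, where $C_M$ depends on $M$. Let $\delta>0$. The point $\lambda'+\delta\one$ stays in a compact subset of $\Upsilon$. By (A3), $(R,\lambda'+\delta\one)\in\Ut$ for some $R=R(M,\delta)$, and convexity gives $\nu_0(\lambda_0-R)\le\delta$. So either $\lambda_1\le\lambda_0\le2R$, or $0<\nu_0\lambda_0\le2\delta$. In both cases $\epsilon^2\nu_0\lambda_0^2\le2C_M\delta+o(1)$. As $\delta$ is arbitrary, $|D\dot u|_F=o(1)$. Now use \eqref{translation}.

(3) For fixed $\delta>0$ and small $\epsilon$, \eqref{interior} gives $\alpha+\delta(\omega+\beta)\in\KK$. So $F(\alpha)+\delta\ge F(H)$.

(4) Identify the hyperplane $\ker(Dt+a^{-1}\partial\dot u)$ with $T^{1,0}X$ by projection. On it, $\omega_\epsilon=\omega+o(1)$ and
\[
H=\chi_u+(a^{-2}\ddot u-2a^{-1})\ii\partial\dot u\wedge\bar\partial\dot u\le S_a .
\]
By interlacing, the eigenvalues of $S_a$ with respect to the restriction of $\omega_\epsilon$ dominate $\lambda'\in\Upsilon$. Since $S_a$ is bounded in terms of $M$ and $\eta$, they differ by $o(1)$ from its eigenvalues with respect to $\omega$.
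\end{proof}

For $(1,0)$-forms, we write $q\approx q'$ if $|q-q'|_F=o(1)$.

\begin{prop}\label{C0}
We have $|u|+|\dot u|\le C$. The function $\ell=u-t\dot u$ satisfies
\begin{equation}\label{ell}
|\ell|\le C,\qquad D\ell\approx\partial u,\qquad L\ell=Lu+o(1)\le-\kappa T+o(1).
\end{equation}
\end{prop}
\begin{proof}
Let $a=\|\varphi_0-\varphi_1\|_{L^\infty}$. By \eqref{interior} and the comparison principle, $u$ lies above both $\varphi_0-at+t^2-t$ and $\varphi_1-a(1-t)+t^2-t$. So $\dot u\ge-a-1$ at $t=0$, and $\dot u\le a+1$ at $t=1$. Since $\ddot u\ge-1$, this bounds $\dot u$, and then $u$.

Next, $D\ell=\partial u-tD\dot u$ and $L\ell=Lu-tL\dot u-2\langle Dt,D\dot u\rangle_F$. Apply Lemma \ref{small}(2), and then Lemma \ref{small}(3) with $\alpha=\chi-\kappa\omega$.
\end{proof}

The point of \eqref{ell} is that $D\ell$ is spatial up to a negligible error. A large multiple of it can therefore be placed in the term $q$ of Lemma \ref{variation}(3). We fix
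\begin{equation}\label{Ab}
A=(C_0+1)/\kappa,\qquad b=1/36 .
\end{equation}

\section{Gradient Estimate}

We first build a function of small oscillation whose derivative cancels the large part of $\partial u$.

\begin{lem}\label{w}
For each small $\eta>0$ there is $R$, depending only on $\eta$ and the constants $C$, with the following property. For small $\epsilon$ there is a continuous function $w$ on $\overline\XX$ with $0<w\le C\eta$, which is touched from below at each interior point by a smooth function $\tilde w$ satisfying, at that point,
\[
L\tilde w\ge-C\eta,\qquad D\tilde w\approx\theta-\partial u,\qquad\theta\text{ spatial},\quad|\theta|\le R .
\]
Here $C$ is independent of $\eta$.
\end{lem}
\begin{proof}
Let $k(\tau)=\tau\log\tau+(1-\tau)\log(1-\tau)$, so $-\log2\le k\le0$ and $k''\ge4$. For $(y,\zeta)\in X\times\RR$, put
\[
\psi(y,\zeta)=\min_{0\le\tau\le1}\{u(y,\tau)+\eta k(\tau)-\zeta\tau\}.
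\]
By Lemma \ref{small}(1), $a:=\ddot u+\eta k''\ge\max\{\ddot u,\eta\}$. Since $k'$ is infinite at the endpoints, the minimiser $\tau$ is interior, unique and smooth in $(y,\zeta)$. Implicit differentiation gives
\begin{equation}\label{psi}
\psi_\zeta=-\tau,\qquad\psi_{\zeta\zeta}=-a^{-1},\qquad\partial\psi_\zeta=a^{-1}\partial\dot u,\qquad\chi_\psi=S_a,
\end{equation}
where the right sides are evaluated at $(y,\tau)$. They are bounded in terms of $M$ and $\eta$.

Fix a smooth embedding $\iota$ of $X$ in a Euclidean space. For $\delta>0$, set
\[
\phi(x,y)=\eta\log\big(1+\delta^{-2}|\iota(x)-\iota(y)|^2\big),
\]
\[
w(x,t)=\eta+\max_{y\in X}\big\{\psi(y,\dot u(x,t))-\phi(x,y)\big\}-\ell(x,t).
\]
Comparison with $y=x$ shows that a maximiser $y$ has $\phi(x,y)\le2\sup|u|\le C$. Choose $\delta=\delta(\eta,C)$ so small that this forces $|\iota(x)-\iota(y)|\le\eta$. Taking $y=x$ and using $\ddot u\ge-o(1)$, we get $w\ge\eta(1-\log2)-o(1)>0$. At $t=j\in\{0,1\}$, taking $\tau=j$ gives
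\begin{equation}\label{wboundary}
w\le\eta+\varphi_j(y)-\varphi_j(x)\le C\eta .
\end{equation}

Now fix an interior point over $x$, with maximiser $y$. In the coordinates of Section 3.2, let $\Phi(z)=y+G(y)z$ and
\[
\tilde w(z,t)=\eta+\psi(\Phi(z),\dot u(z,t))-\phi(z,\Phi(z))-\ell(z,t).
\]
This function touches $w$ from below. At $z=0$, the first two derivatives of $\iota\circ\Phi-\iota$ are bounded by $C|\iota(x)-\iota(y)|$. Hence the first two derivatives of $\phi(z,\Phi(z))$ are bounded by $C\eta$, independently of $\delta$. Since $y$ is a maximiser, $|\partial\psi|=|\partial_y\phi|\le C\eta/\delta$. By Lemma \ref{small}(2) and \eqref{ell}, the claim about $D\tilde w$ holds with
\[
\theta=\Phi^*\partial\psi-\partial[\phi(z,\Phi(z))].
\]
By \eqref{psi} and Lemma \ref{small}(2), all terms of $L\tilde w$ containing a $\zeta$-derivative of $\psi$ are $o(1)$. Therefore
\[
L\tilde w\ge F(\Phi^*S_a)-F(H)+F(\chi-\Phi^*\chi)-C\eta-o(1).
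\]
The differential of $\Phi$ at $x$ is unitary, so Lemma \ref{small}(3) and (4) give $F(\Phi^*S_a)\ge F(H)-o(1)$. Also $|\chi-\Phi^*\chi|\le C\eta$ at $x$. This proves $L\tilde w\ge-C\eta$.

Finally, $L(t^2-\ell)\ge\kappa/2$ by \eqref{ell}. So $w+C\eta(t^2-\ell)$ has no interior maximum when $C$ is large. With \eqref{wboundary}, this gives $w\le C\eta$.
\end{proof}

\begin{prop}\label{gradient}
We have $|\nabla u|\le C$.
\end{prop}
\begin{proof}
Let $B=19A^2$ and $W=-A\ell+bt^2+Bw^2$, with $\eta$ so small that $2Bw\le A$. Then $|W|\le C$. It suffices to bound $m=|\nabla u|$ at an interior maximum point $p$ of $e^W|\nabla u|^2$, and we may assume $m\ge1$. Replace $w$ by $\tilde w$ near $p$, and subtract a constant so that $W(p)=0$. The point $p$ remains a local maximum.

At $p$ we have $DW=q+\rho$, with
\[
q=-A\theta,\qquad\rho\approx(A+2Bw)D\tilde w+2bt\,Dt .
\]
Consequently,
\begin{align*}
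3|\rho|_F^2&\le36A^2|D\tilde w|_F^2+36b^2(1-T)+o(1),\\
LW&\ge A\kappa T+2b(1-T)+2B|D\tilde w|_F^2-CB\eta^2-o(1).
\end{align*}
Fix $\eta$ so that also $CB\eta^2\le b/4$. Then $R\le C$, and \eqref{Ab} gives
\begin{equation}\label{good1}
LW-C_0T-3|\rho|_F^2\ge b/2+|D\tilde w|_F^2 .
\end{equation}

Take $\xi=\nabla u/m$ and $P=\xi\otimes q-(\xi\otimes q)^*$. Near $p$,
\[
Vu\le me^{-W/2}|V|\le\tfrac m2\big(1+e^{-W}|V|^2\big),
\]
with equality at $p$. Apply $L$, and use Lemma \ref{variation}(1), (3) and \eqref{good1}. We obtain
\[
b/2+|D\tilde w|_F^2\le Cm^{-1}+C|\xi^*|_F^2 .
\]
On the other hand, $\frac m2\xi^*=\partial u\approx\theta-D\tilde w$, so $|\xi^*|_F^2\le Cm^{-2}(1+|D\tilde w|_F^2)$. These two inequalities imply $m\le C$.
\end{proof}

\section{Real Hessian Estimates}

\begin{prop}\label{spatial}
We have $|\nabla^2u|\le C(1+\sup|\ddot u|)$. In the polynomial case, $|\nabla^2u|\le C$.
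\end{prop}
\begin{proof}
By (A1), $\tr_\omega\chi_u\ge-C$. With Proposition \ref{gradient}, this bounds the trace of $\nabla^2u$ from below. So if $\mu$ is the largest eigenvalue of $\nabla^2u$, then
\begin{equation}\label{mu}
|\nabla^2u|+|\chi_u|\le C\max\{1,\mu\}.
\end{equation}

Let $W=-A\ell+bt^2+\delta|\nabla u|^2$. Then $DW=q+\rho$, with $q=-A\partial u$ and $\rho\approx2bt\,Dt+\delta D|\nabla u|^2$. By \eqref{LY}, $L|\nabla u|^2\ge\EE-C$. Also $|D|\nabla u|^2|_F^2\le C\EE$. For a small fixed $\delta>0$, it follows that
\begin{equation}\label{good2}
LW-C_0T-3|\rho|_F^2\ge b-C\delta+(\delta-C\delta^2)\EE-o(1)\ge c(1+\EE).
\end{equation}

Maximise $e^W\nabla^2u(\xi,\xi)$ over all points and all unit vectors $\xi\in TX$. Since $|W|\le C$, we may assume that the maximum occurs at $(p,\xi)$ with $p$ interior and $\mu=\nabla^2u(\xi,\xi)\ge1$. Normalise $W(p)=0$. For any choice of $P$,
\[
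\nabla^2u(V,V)\le\mu e^{-W}|V|^2
\]
near $p$, with equality at $p$. We apply $L$ and use Lemma \ref{variation}(2), (3) and \eqref{good2}, noting that $|q|\le C$.

In the polynomial case, take $P=\xi\otimes q$. Then $c(1+\EE)\le C\mu^{-1}(1+\sqrt\EE)$, so $\mu\le C$.

In general, take $P=\xi\otimes q-(\xi\otimes q)^*$. Then
\begin{equation}\label{general}
c(1+\EE)\le C\mu^{-1}(1+\sqrt\EE)+C|\xi^*|_F^2 .
\end{equation}
Let $Y=\sum\langle\xi,Y_k(x)\rangle Y_k$, so $Y(x)=\xi$ and $|D(Yu)|_F^2\le\EE$. Since $\xi$ is an eigenvector of $\nabla^2u$, the form $D(Yu)$ equals $\frac\mu2\xi^*+(\xi\dot u)Dt$ at $p$, up to a spatial form of norm at most $C$. By Lemma \ref{small}(1) and \eqref{mu},
\[
\mu^2|\xi^*|_F^2\le C\big(1+\EE+\mu(1+|\ddot u|)\big).
\]
Inserting this in \eqref{general} gives $\mu\le C(1+|\ddot u(p)|)$.
\end{proof}

The next estimate is the only one whose constant involves $\kappa^*$ or third derivatives of the endpoints. It is a barrier argument of the standard type; compare \cite{CNS,Chen}.

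\begin{prop}\label{time}
We have $|\ddot u|\le C^*$.
\end{prop}
\begin{proof}
Let $\underline u=(1-t)\varphi_0+t\varphi_1+\Lambda(t^2-t)$. By the Cauchy--Schwarz inequality, for a large $\Lambda\le C^*$,
\[
\chi+\ii D\bar D\underline u\ge(1-t)\chi_{\varphi_0}+t\chi_{\varphi_1}-\kappa^*\omega+\beta .
\]
By Lemma \ref{small}(3), $v=u-\underline u$ satisfies $Lv\le-\kappa^*/2$. By \eqref{LY},
\[
|L(Y_kv)|\le C^*(1+\sqrt\EE),\qquad L|\nabla v|^2\ge\EE-C^*.
\]
So $L(\pm Y_kv+|\nabla v|^2-C^*v)>0$ for large $C^*$. The function in brackets vanishes on $\partial\XX$, and hence $|Y_kv|\le C^*v$. Differentiating in $t$ at the boundary and using Proposition \ref{C0}, we get $|\nabla\dot u|\le C^*$ on $\partial\XX$.

At $t=j\in\{0,1\}$, it follows that $H\ge\chi_{\varphi_j}-\kappa^*\omega+(\ddot u-C^*)\beta$. Since $H\in\partial\KK$, \eqref{interior} forces $\ddot u\le C^*+1$ there. The inequality $LQ\ge0$ in \eqref{translation} extends the upper bound to $\XX$. The lower bound is Lemma \ref{small}(1).
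\end{proof}

\begin{prop}\label{interiortime}
In the polynomial case, $0<t^2(1-t)^2\ddot u\le C$ on $\XX$.
\end{prop}
\begin{proof}
Here $H>0$, so $Q>0$. At a given point, use an $\omega_\epsilon$-unitary frame diagonalising $H$. Let $B_{ij}$ be the components of $\partial_{z_0}H$, and let $v_j$ be those of the vector $\partial_{z_0}$. Then
\[
\sum_j|v_j|^2=\epsilon^2,\qquad Q=\sum_j\lambda_j|v_j|^2,\qquad(DQ)_i=\sum_jB_{ij}\overline{v_j}.
\]
Apply \eqref{concavity} along the real and imaginary $z_0$ directions, and add the results. With \eqref{pair}, this gives
\[
LQ\ge c\sum_i\nu_i^2|B_{ii}|^2+\sum_{i\ne j}\frac{\nu_i}{\lambda_j}|B_{ij}|^2 .
\]
Let $q=\partial u$, whose components satisfy $\sum|q_i|^2\le C$. Applying the Cauchy--Schwarz inequality to each term gives
\begin{equation}\label{LQ}
2\langle DQ,q\rangle_F=2\Re\sum_{i,j}\nu_iB_{ij}\overline{v_j}\,\overline{q_i}\le LQ+Q|q|_F^2+C\epsilon^2 .
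\end{equation}

Put $\sigma=t(1-t)$ and $W=2\log\sigma-\ell$. The function $Qe^W$ has an interior maximum, and we may assume $Q\ge1$ there. At this point $DQ=-Q\,DW$, so \eqref{LQ} gives
\[
0\ge\frac{LQ}{Q}-|DW|_F^2+LW\ge LW-|DW+q|_F^2-o(1).
\]
By \eqref{ell},
\[
LW\ge\kappa T-2\sigma^{-2}(1-T)-o(1),\qquad|DW+q|_F^2\le8\sigma^{-2}(1-T)+o(1).
\]
Hence $\kappa/2\le11\sigma^{-2}(1-T)$. Finally, $\ddot u\,Dt=D\dot u-\partial\dot u$ and $\ddot u\ge1$. So Lemma \ref{small} and Proposition \ref{spatial} give $\ddot u^2(1-T)\le C\ddot u$. Therefore $\sigma^2\ddot u\le C$ at the maximum point, and then everywhere, since $|\ell|\le C$.
\end{proof}

\section{Existence and Regularity of the Weak Geodesic}

\begin{proof}[Proof of Theorem \ref{Main3}]
(1) Lifts exist by Lemma \ref{lift}, and uniqueness was shown in Section 3. Propositions \ref{C0}, \ref{gradient}, \ref{spatial}, \ref{time} and Lemma \ref{small}(1) give a constant $M_0\ge1$, independent of $M$ and $s$, such that
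\begin{equation}\label{gap}
\|u\|_{C^2}\le M\ \text{ and }\ \epsilon<\epsilon_0(M)\quad\Longrightarrow\quad\|u\|_{C^2}\le M_0 .
\end{equation}
Take $M=M_0+1$. Fix $\epsilon<\epsilon_0(M)$, small enough that the explicit solution at $s=0$ has $C^2$ norm at most $1$. Let $\mathcal S$ be the set of $s\in[0,1]$ for which the problem with data \eqref{path} has a smooth solution with $\|u\|_{C^2}\le M_0$. Then $0\in\mathcal S$.

The Dirichlet problem for $L$ is uniquely solvable. So near any $s\in\mathcal S$, the implicit function theorem gives smooth solutions with $\|u\|_{C^2}<M$. By \eqref{gap}, $\mathcal S$ is open.

For fixed $\epsilon$, the equation $d_{\Ut}(\lambda(\omega_\epsilon^{-1}H))=0$ is concave in the real Hessian of $u$, and uniformly elliptic when that Hessian is bounded. The Evans--Krylov estimates up to the boundary \cite[Chapter 17]{GT} and the Schauder estimates show that $\mathcal S$ is closed. Thus $1\in\mathcal S$.

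(2) By \eqref{full} and the Arzel\`a--Ascoli theorem, it suffices to prove pointwise convergence. Let $v$ be a subgeodesic lying below the endpoints, and let $S=\chi_v-\ddot v^{-1}\ii\partial\dot v\wedge\bar\partial\dot v$. With $\vartheta=Dt+\ddot v^{-1}\partial\dot v$ and $\delta>0$ small,
\[
\chi+\ii D\bar Dv=S+\ddot v\,\ii\vartheta\wedge\bar\vartheta\ge S-C_v\delta\omega+\delta\beta,
\]
where $C_v$ depends on $v$. By \eqref{interior} and the comparison principle, $v\le\varphi_\epsilon$ for small $\epsilon$. So $\varphi\le\liminf\varphi_\epsilon$.

Conversely, fix $\delta\in(0,1)$, and let $v=(1-\delta)\varphi_\epsilon+\delta(t^2-C)$, with $C$ so large that $v$ lies below the endpoints. Put $a=\ddot\varphi_\epsilon+2\delta/(1-\delta)$. Then $\ddot v=(1-\delta)a$ and
\[
S=\delta(\chi-\kappa\omega)+(1-\delta)\Big(S_a+\frac{\delta\kappa}{1-\delta}\,\omega\Big).
\]
By Lemma \ref{small}(1) and (4), $v$ is a subgeodesic for small $\epsilon$. So $\limsup\varphi_\epsilon\le\varphi+C\delta$. Now let $\delta\to0$.
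\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
By Theorem \ref{LinThm}, \eqref{full} is a special case of Theorem \ref{Main3}. So \eqref{M} holds at $s=1$ with $M=M_0$. After decreasing $\epsilon_0$, \eqref{weighted} follows from Propositions \ref{C0}, \ref{gradient}, \ref{spatial} and \ref{interiortime}, with Lemma \ref{small}(1) for the mixed derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
We keep the normalisation $0\in\HH$. First we approximate a given $\psi\in\HH^{1,1}$. Let $\{\rho_k\}$ be a partition of unity subordinate to coordinate charts. Let $\psi_{k,\delta}$ be the mollification of $\psi$ at scale $\delta$ in the $k$-th chart, and put $\psi_\delta=\sum\rho_k\psi_{k,\delta}$. Then $\|\psi_\delta\|_{C^2}\le C\|\psi\|_{C^{1,1}}$. Since $\psi_{k,\delta}-\psi=O(\delta)$ in $C^1$,
\[
\chi_{\psi_\delta}=\sum_k\rho_k\chi_{\psi_{k,\delta}}+O(\delta).
\]
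Up to $O(\delta)$, the right side at $x$ is an average of the bounded matrices $\chi_\psi(y)$ over points $y$ at distance $O(\delta)$ from $x$. By convexity, $\chi_{\psi_\delta}+O(\delta)\omega\in\overline\Upsilon$. Since $\chi-\kappa\omega\in\Upsilon$, it follows that $(1-\sqrt\delta)\psi_\delta\in\HH$ for small $\delta$.

Thus any $\varphi_0,\varphi_1\in\HH^{1,1}$ are uniform limits of potentials in $\HH$ whose $C^2$ norms are controlled by $\|\varphi_j\|_{C^{1,1}}$. By the comparison principle, the uniform distance between two $\epsilon$-geodesics is at most the uniform distance between their boundary values. The same then holds for weak geodesics. So the weak geodesics of the approximations converge uniformly, and their limit $\varphi$ does not depend on the approximations. It still solves the geodesic equation in the Bedford--Taylor sense of \cite[Section 6]{CGN}, since these products are continuous under uniform limits \cite{BT}.

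For each approximating pair, let $\epsilon\to0$ in \eqref{weighted}. The constant is the same for all pairs, so the bound passes to $\varphi$, and the spatial bounds hold on every slice. On each slice the Hessians converge weakly-$*$ in $L^\infty$ in both limits. The constraint $\chi_\varphi\in\overline\Upsilon$ is closed and convex, so it is preserved. Hence $\varphi(\cdot,t)\in\HH^{1,1}$.
\end{proof}

\section{Examples}

For $f_2=x^n$, Theorem \ref{Main2} concerns the classical geodesics. It is a real Hessian counterpart of He's theorem \cite{He}, with interior control of the time derivatives as well. After a translation and a normalisation, Theorems \ref{Main1} and \ref{Main2} also apply to
\[
f_2(x)=\operatorname{Im}\big(e^{-\ii\theta_0}(1+\ii x)^n\big),\qquad\tfrac{n-2}2\pi<\theta_0<\tfrac n2\pi .
\]
By Section 9 of \cite{CGN}, this covers the LYZ equation in the whole supercritical range.

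If $f_2$ is right-Noetherian of degree $d<n$, the component attached to its polarization in $n$ variables is admissible, by Fang and Ma \cite{FM}. Theorem \ref{Main3} then extends the $C^{1,1}$ regularity of \cite{GJWX,Jin} to Hermitian $\omega$ and non-closed $\chi$.

Finally, let $1<p<n$, and let $\Upsilon$ be the set where every sum of $p$ distinct eigenvalues is positive. This set is admissible. Its boundary is not contained in the zero set of a nonzero multi-affine polynomial, since such a polynomial would be divisible by all of these sums. So it lies outside the framework of \cite{CGN,GJWX}. Theorem \ref{Main3} gives $C^{1,1}$ weak geodesics between smooth strictly $p$-plurisubharmonic potentials on every compact Hermitian manifold.

\end{document}
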